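\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf Nets with Few Cuts:\\
Near-Linear Unfoldings of Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"urer's problem asked whether every convex polyhedron can be unfolded without overlap by cutting only along edges. The answer is now known to be no, so faces must sometimes be cut. The classical methods that do so, the star and source unfoldings, make $\Theta(n^2)$ cuts in the worst case on a polyhedron with $n$ vertices.

We prove that $O(n\log n)$ cuts always suffice. More precisely, every convex polyhedron unfolds to a simple polygon along a tree that meets each edge only $O(\log n)$ times. Consequently its faces can be subdivided into $O(n\log n)$ triangles so that the subdivided surface has an edge-unfolding. We also show that no choice of source point makes either classical unfolding subquadratic.

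The proof is constructive. It applies vertex merging to a hierarchy of convex regions of the surface, gathering all the cuts of a region into a single cut before they leave it.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $P\subset\R^3$ be the surface of a three-dimensional convex polyhedron with $n$ vertices. A \emph{cut tree} is a tree on $P$ that contains every vertex and is a union of finitely many line segments, the \emph{cuts}. Opening $P$ along a cut tree produces a flat disk, which can be developed into the plane. When the development is one-to-one, boundary included, the resulting simple polygon is a \emph{net}.

D\"urer's problem, posed formally by Shephard~\cite{She}, asked for a net whose cuts are edges of $P$. Such a net uses $n-1$ cuts and leaves every face whole. It exists after a suitable affine stretching~\cite{Gho}, and it exists for prismatoids~\cite{DO26}. But Barish~\cite{Bar} has recently found convex polyhedra that have none; see~\cite{DO26} for references to further examples. Cuts across faces are therefore unavoidable, and the question becomes how many are needed.

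Every convex polyhedron does have a net. The \emph{source unfolding}~\cite{SS,MMP} cuts along the cut locus of a point $x$. The \emph{star unfolding}~\cite{AO} cuts along a shortest path from $x$ to each vertex. Both trees consist of $O(n)$ geodesics, but each geodesic can cross $\Theta(n)$ edges, so the faces can be broken into $\Theta(n^2)$ fragments~\cite{AAOS}. Later methods replace $x$ by a curve~\cite{IOV,IOV2,KL}, and cut trees that use only some edges of $P$ are considered in~\cite{OVskel}. To our knowledge, no subquadratic bound was known. Our main result comes within a logarithmic factor of the number of cuts in an edge-unfolding.

\begin{thm}
\label{main}
Every convex polyhedron $P$ with $n$ vertices has a net whose cut tree $T$ has the following properties.
\begin{itemize}
\item[(a)] For every edge $e$ of $P$, the set $T\cap e$ has $O(\log n)$ components.
\item[(b)] $T$ is a union of $O(n\log n)$ line segments.
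\end{itemize}
The implied constants are absolute. In particular, they do not depend on the shape of $P$.
\end{thm}

\subsection{Examples}

Two informal examples show the difficulty and the remedy. Neither is used in the proofs.

\begin{ex}
Take a long, slightly bulging barrel with $m$ triangular hoops of edges, and close its top with a cap having $m$ vertices. The star unfolding from a point on the bottom sends $m$ disjoint cuts across each hoop. It would be better to join those cuts inside the cap and to send a single cut down the barrel.
\end{ex}

\begin{ex}
Consider a nearly flat convex region, and think of the curvatures of its vertices as small masses. Once the cuts from these vertices have been joined, the two banks of the outgoing cut open by a small rotation about the center of mass. So the outgoing cut opens safely if it heads straight away from that center.

Now let long edges divide the region into slabs, and suppose the cut must leave at a point $q$ of the lowest slab. Treat everything above that slab as one mass, and let its cut cross the lowest slab along the line from its center to $q$. This prescribes the point at which the cut must leave the second slab, and we repeat. Each long edge is crossed once, however many vertices lie above it.
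\end{ex}

\subsection{Vertex Merging}
\label{secMerging}

The exact substitute for a center of mass comes from Alexandrov's \emph{vertex merging}~\cite[p.~240]{Alex}. The \emph{curvature} $\omega(v)$ of a vertex $v$ is $2\pi$ minus the total angle at $v$. Let a simple geodesic $\gamma$ join two vertices whose curvatures satisfy $\omega_1+\omega_2<2\pi$. Take two copies of the planar triangle with base length $|\gamma|$ and base angles $\omega_1/2$, $\omega_2/2$. Join them along their other two sides, and sew the resulting pocket into a slit along $\gamma$. The two vertices become flat, and the tip of the pocket is a new vertex of curvature $\omega_1+\omega_2$.

O'Rourke and V\^\i lcu~\cite{OVtailor} study the inverse operation, digon-tailoring, and use the two operations to reshape one convex polyhedron into another. They also pass to a cone by merging all the vertices inside a convex curve~\cite{OVcone}. We do this to many nested regions, and use the apexes of the cones to aim the cuts.

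Two further ideas are borrowed. Aronov and O'Rourke~\cite{AO} proved that the star unfolding does not overlap by filling its gaps with circular sectors and merging adjacent vertices. Lemmas~\ref{flat} and~\ref{sectors} adapt their argument to a surface with boundary, in a form that can be iterated. The counting follows the pattern of planar binary space partitions~\cite{PY}, where a segment that crosses a region completely is disposed of by a ``free cut.''

\subsection{Summary of Results}

\begin{itemize}
\item Theorem~\ref{main}, proved in Section~\ref{secNet}: every convex polyhedron has a net with $O(n\log n)$ cuts.
\item Corollary~\ref{refine}: every convex polyhedron has an edge-unfolding after its faces are subdivided into $O(n\log n)$ triangles.
\item Theorem~\ref{quadratic}: some polyhedra force both the star and the source unfolding to make $\Omega(n^2)$ cuts, wherever the source is placed.
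\end{itemize}

The proof of Theorem~\ref{main} works with convex regions called cells. Section~\ref{secPadded} introduces \emph{padded} cut trees of a cell, and shows how padded trees of small cells combine into a padded tree of a larger one. Section~\ref{secSplit} gives two ways to split a cell. \emph{Peeling} disposes of the edges that run completely across it, at the price of one crossing each. \emph{Halving} reduces the number of vertices per cell by half, using a bounded number of shortest paths. Section~\ref{secNet} starts from at most eight digons and alternates the two:
\[
P\;\to\;\text{digons}\;\to\;
\underbrace{\text{peeling}\;\to\;\text{halving}}_{O(\log n)\text{ rounds}}
\;\to\;\text{flat cells}.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

A \emph{patch} is a closed topological disk glued from finitely many planar polygons, with total angle at most $2\pi$ at each interior point. Its \emph{vertices} are the interior points of positive curvature. Its boundary is divided into \emph{sides} by finitely many marked \emph{corners}, which include every boundary point whose angle is not $\pi$. Patches with two, three and four sides are called digons, triangles and quadrilaterals; they may contain vertices. By Gauss--Bonnet, the angles of a digon sum to its total curvature, and those of a triangle sum to $\pi$ plus its total curvature.

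A patch obtained by cutting always carries its own intrinsic metric, and the two banks of a cut are distinct. A shortest path in a patch passes through no vertex. Between its endpoints it can bend, or join or leave the boundary, only at a corner of angle greater than $\pi$.

A \emph{cell} is a patch of total curvature less than $2\pi$ in which every corner has angle at most $\pi$ and every side is a shortest path.

\begin{lm}
\label{basic}
Let $H$ be a cell, let $q\in\partial H$, and let $d$ denote the distance from $q$.

(i) A shortest path not contained in $\partial H$ meets $\partial H$ at most at its endpoints. If two shortest paths ending at $q$ share a point interior to one of them, then one contains the other.

(ii) If $\gamma$ is a locally shortest path parametrized by arc length, then $d(\gamma(s))^2-s^2$ is concave.

(iii) At an interior point, the derivative of $d$ in a direction $\xi$ is $-\cos\delta$, where $\delta$ is the angular distance from $\xi$ to the nearest direction of a shortest path to $q$.

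(iv) Extend every shortest path from $q$ for as long as it remains shortest, and let $C$ be the set of far ends. Then $C$ is a finite tree containing all the vertices of $H$, and its leaves in the interior of $H$ are vertices. Two of the extended paths, the \emph{extreme} ones, run along $\partial H$, and $C\cap\partial H$ is the remaining arc (or point) between their far ends. Cutting $H$ along $C$ gives a planar polygon that is star-shaped from $q$.
\end{lm}

\begin{proof}
Glue two copies of $H$ along their boundaries. The result is a polyhedral sphere with angle at most $2\pi$ at every point. By Alexandrov's Gluing Theorem~\cite{Alex}, it is isometric to a convex polyhedron, possibly a doubly covered polygon. Folding one copy onto the other shows that $H$ keeps its distances in the double.

Statements (i)--(iii) are then the standard non-branching, Toponogov comparison and first variation properties of convex surfaces~\cite{BBI}. Statement (iv) is the standard description of the cut locus and the source unfolding~\cite{SS}, \cite[Lemma~2.1]{OVtailor}, with each path stopped when it reaches $\partial H$ from the interior.
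\end{proof}

We will use (iv) in the following form. Let $Y\subset C$ be a finite set containing the far ends of the extreme paths and all corners that lie on $C$. Cut $H$ along all shortest paths from $q$ to $Y$. This leaves one region for each component $K$ of $C\setminus Y$, swept out by the shortest paths that end on $K$. Call the points of $Y$ adjacent to $K$ the \emph{tips} of the region.
\begin{itemize}
\item A region with one tip $y$ is a digon with corners $q,y$.
\item A region with two tips $y,y'$ and $K\cap\partial H\neq\emptyset$ is a triangle $qyy'$, whose side $yy'$ is part of a side of $H$.
\item Any other region with two tips is a quadrilateral with corners $q,y,q,y'$. Its two sides at a tip come from different shortest paths, unless that tip is a vertex or lies on $\partial H$.
\end{itemize}

Next, let $\Delta$ be a cell with at least one vertex. Merge two of its vertices along a shortest path, and repeat until one vertex is left. We call the result the \emph{cone} $\wh\Delta$, and its vertex the \emph{apex}.

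\begin{lm}
\label{cone}
(i) The apex is joined to each boundary point of $\wh\Delta$ by a unique shortest path, a \emph{generator}. The generators to the corners divide $\wh\Delta$ into flat triangles. The cone depends only on the side lengths and angles of $\Delta$.

(ii) Suppose $\Delta$ lies in a patch $H$, and let $H[\Delta]$ be obtained by replacing $\Delta$ with $\wh\Delta$. Every shortest path of $H$ that avoids the interior of $\Delta$ is also shortest in $H[\Delta]$. In particular, if $H$ is a cell then so is $H[\Delta]$.
\end{lm}

\begin{proof}
Two shortest paths from the apex to one point would bound a digon without curvature, which is impossible. A triangle without vertices is flat. Now develop the boundary of $\wh\Delta$ once around. The rigid motion that carries its start to its end, together with the tangent direction, is a nontrivial rotation. Its center is the image of the apex, so the boundary determines the triangles.

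For (ii), project each triangle of an inserted pocket to the nearest points of its base. This gives a $1$-Lipschitz map $H[\Delta]\to H$ that is the identity outside the interior of $\Delta$.
\end{proof}

We refer to this replacement as \emph{coning} $\Delta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Padded cut trees}
\label{secPadded}

Let $H$ be a cell with at least one vertex, and let $q\in\partial H$ be a point, called the \emph{exit}. A \emph{cut tree of $(H,q)$} is a finite polygonal tree that contains $q$ and all the vertices of $H$, and meets $\partial H$ only at $q$. Cutting along it opens $\partial H$ at $q$ into a polygonal chain, the \emph{rim}.

By a \emph{flat disk} we mean a closed disk that is locally Euclidean in its interior and is bounded by finitely many segments and circular arcs. It need not embed in the plane. Two flat disks have \emph{the same boundary} if their boundary pieces agree in length and curvature, and meet at the same angles.

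Let $G$ be a cell with vertices $v_1,\dots,v_k$, and choose shortest paths $\sigma_i$ from $v_i$ to $q\in\partial G$, numbered in angular order at $q$. They meet only at $q$. Cut along each $\sigma_i$, and insert a circular sector with center $v_i$, radius $|\sigma_i|$ and angle $\omega_i=\omega(v_i)$. The result is a flat disk $S(G)$, bounded by the rim and $k$ arcs. For the cone of $H$ we write
\[
F(H,q)=S(\wh H).
\]
This disk is bounded by the rim and a single arc.

A cut tree of $(H,q)$ is \emph{padded} if $H$, cut open along it, is contained in a flat disk with the same boundary as $F(H,q)$, rim coinciding with rim. Thus a cell with a padded tree, once its gaps are filled, cannot be told from a cone by looking at its boundary.

\subsection{Merging two sectors}

Keep the notation $G$, $v_i$, $\sigma_i$, and assume $k\ge2$. Let $\varphi$ be the angle between $\sigma_1$ and $\sigma_2$ at $q$, so that $0<\varphi<\pi$. We do not assume that shortest paths are unique.

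\begin{lm}
\label{flat}
The paths $\sigma_1,\sigma_2$ and a simple geodesic $\gamma$ from $v_1$ to $v_2$ bound a flat triangle that meets $\partial G$ and the other $\sigma_j$ only at $q$. On this triangle, the distance $d$ from $q$ is the Euclidean one. Its angle $a_i$ at $v_i$ satisfies $a_i+\omega_i/2\le\pi$, for $i=1,2$.
\end{lm}

\begin{proof}
Let $E$ be the planar triangle with sides $|\sigma_1|,|\sigma_2|$ meeting at the origin in the angle $\varphi$. Map a small copy $sE$ isometrically into $G$, between $\sigma_1$ and $\sigma_2$. Let $t\le1$ be the supremum of those $s$ for which this extends to a local isometry of $sE$ that avoids the vertices and meets $\partial G$ only at $q$. The map extends continuously to $tE$.

For $s<t$, the function $d$ has its Euclidean value at both ends of the base of $sE$. By Lemma~\ref{basic}(ii) it is at least the Euclidean value along that base, and the radial segments give the opposite inequality. So all radial segments of $tE$ map to shortest paths.

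Let $v$ be the image of an interior point of the base of $tE$. If $v\in\partial G$, then the angle of $G$ at $v$ must be $\pi$, and the base runs along $\partial G$ near $v$. This propagates to the ends of the base, which are interior to $G$, a contradiction.

Suppose instead that $v$ is a vertex. The radial direction at $v$ makes angles $b$ and $\pi-b$ with the base. By Lemma~\ref{basic}(iii), the next directions of shortest paths to $q$ on its two sides are at least $2b$ and $2(\pi-b)$ away. The total angle at $v$ is less than $2\pi$, so the radial segment is the only shortest path from $v$ to $q$. It is then one of the $\sigma_j$, although $\sigma_1$ and $\sigma_2$ are consecutive. This is again a contradiction.

Hence $t=1$, since otherwise the map would extend further. The base maps to a geodesic $\gamma$. By Lemma~\ref{basic}(i), distinct radial segments can meet only at $q$ or at both their far ends, and the other $\sigma_j$ avoid them. If $\gamma$ passed twice through a point, the two half-neighborhoods there would have disjoint interiors, so the two passages would be in opposite directions. Then $\gamma$ would retrace itself and reverse halfway between them, which a geodesic cannot do.

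Finally, the derivative of $d$ at $v_i$ along $\gamma$ is $-\cos a_i$. By Lemma~\ref{basic}(iii), $a_i$ is at most half the total angle $2\pi-\omega_i$.
\end{proof}

\begin{lm}
\label{sectors}
Every flat disk with the same boundary as $S(G)$ can be enlarged, keeping its rim, to a flat disk with the same boundary as $F(G,q)$.
\end{lm}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial.

Develop the triangle of Lemma~\ref{flat} and the two adjacent sectors into the complex plane. Let $v_1,v_2$ go to $c_1=0$ and $c_2>0$, and let $q$ go to $z_1$ in the lower half-plane. The first arc $A_1$ runs counterclockwise about $c_1$ from a point $z_0$ to $z_1$. The second arc $A_2$ runs counterclockwise about $c_2$ from $z_1$ to a point $z_2$.

Let $z^*$ be the complex conjugate of $z_1$. Let $c$ be the point of the lower half-plane for which the triangle $c_1c_2c$ has base angles $\omega_1/2$ and $\omega_2/2$. By Lemma~\ref{flat}, the quadrilateral $c_1\,c\,c_2\,z^*$ is convex. Its diagonal $cz^*$, of length $r$, divides the angle at $z^*$ into $\varphi_1,\varphi_2\ge0$ and the angle at $c$ into $\psi_1,\psi_2\ge0$, where the index $i$ refers to the side of $c_i$. Thus
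\[
\varphi_1+\varphi_2=\varphi,\qquad \psi_1+\psi_2=\pi-\tfrac12(\omega_1+\omega_2).
\]

\paragraph{The merged cell.}
Merge $v_1$ and $v_2$ along $\gamma$, obtaining a cell $G'$ with a new vertex $v$. The paths $\sigma_3,\dots,\sigma_k$ remain shortest, as in Lemma~\ref{cone}. The flat triangle and the adjacent half of the pocket form a copy of our quadrilateral. Its diagonal is a path $\sigma$ of length $r$ from $v$ to $q$, making the angle $\varphi_i$ with $\sigma_i$.

Any path from $v$ to $q$ first leaves the pocket at a point $p$ of one of the banks of $\gamma$. Regard $p$ as a point of $c_1c_2$. The length of the path is at least
\[
|c-p|+d(p)=|c-p|+|p-z^*|\ge r .
\]
So $\sigma$ is shortest, and $S(G')$ is defined using $\sigma,\sigma_3,\dots,\sigma_k$.

\paragraph{The missing piece.}
Seen from $c_1$, the points $z^*,c,z_0$ have arguments $a_1$, $-\omega_1/2$, $-a_1-\omega_1$. Hence $z_0$ is the mirror image of $z^*$ in the line $c_1c$. Likewise $z_2$ is its mirror image in the line $c_2c$. On the circle of radius $r$ about $c$, the point $z_0$ therefore lies $2\psi_1$ counterclockwise of $z^*$, and $z_2$ lies $2\psi_2$ clockwise of it. The counterclockwise arc $A$ of this circle from $z_0$ to $z_2$ has angle $\omega_1+\omega_2$.

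The point $z^*$ is not interior to $A$. It is not interior to $A_i$ either, because $2a_i+\omega_i\le2\pi$. It can equal $z_0$ or $z_2$, but not both, since $\varphi>0$. Any two of our three circles meet only at $z^*$ and at the common endpoint of their arcs. So $A$, followed by $A_2$ and $A_1$ reversed, is a simple closed curve. Let $N$ be the region it bounds.

At $z_1$ this curve turns left by $\pi-a_1-a_2=\varphi$. Seen from $z^*$, the point $c$ lies $\varphi_1$ counterclockwise of $c_1$; after reflection, seen from $z_0$, it lies $\varphi_1$ clockwise of $c_1$. So $A_1$ leaves $z_0$ on the inner side of $A$, at the angle $\varphi_1$. (If $\varphi_1=0$ this still holds, because then $r>|z_0-c_1|$.) The curve therefore turns left by $\pi-\varphi_1$ at $z_0$, and by symmetry it turns left by $\pi-\varphi_2$ at $z_2$. The turning along the three arcs cancels, so the total is $+2\pi$, and $N$ lies on the left. That is, $N$ lies on the inner side of $A$ and on the outer sides of $A_1$ and $A_2$. Its angles at $z_0,z_1,z_2$ are $\varphi_1$, $\pi-\varphi$, $\varphi_2$.

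Glue $N$ to the given flat disk along $A_1\cup A_2$. That disk has the angle $\pi+\varphi$ at $z_1$, so the result is flat there. Two arcs have been replaced by $A$, and the angles at $z_0$ and $z_2$ have grown by $\varphi_1$ and $\varphi_2$. This is exactly the boundary of $S(G')$. Since $G'$ has $k-1$ vertices and the same cone as $G$, induction finishes the proof.
\end{proof}

\subsection{Assembling padded trees}

A \emph{splitting} of $(H,q)$ consists of the following.
\begin{itemize}
\item Cells $\Delta_1,\dots,\Delta_m$ in $H$ with disjoint interiors, the \emph{children}, each having at least one vertex. Let $G$ be obtained from $H$ by coning all of them.
\item For every vertex of $G$, a \emph{route}: a shortest path in $G$ from that vertex to $q$. The route of the apex of $\wh\Delta_i$ starts with a generator, whose end $z_i$ is the exit of $\Delta_i$. Apart from these generators, the routes must avoid the interiors of the cones.
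\end{itemize}
The part of a route that follows its generator is its \emph{trunk}. If $z_i=q$ there is no trunk. For a vertex of $H$ that is interior to no child, the trunk is the whole route. Trunks are paths in $H$ itself.

\begin{lm}
\label{assemble}
Given a splitting of $(H,q)$ and a padded cut tree $T_i$ of each $(\Delta_i,z_i)$, the union of the $T_i$ and the trunks is a padded cut tree of $(H,q)$.
\end{lm}

\begin{proof}
By Lemma~\ref{basic}(i), the routes meet one another and $\partial H$ only at $q$. Each $T_i$ meets $\partial\Delta_i$ only at $z_i$. So the union is a cut tree of $(H,q)$.

Form $S(G)$ using the routes. Consider the cut-open cone $\wh\Delta_i$, together with the part of its sector that reaches as far as the two copies of $z_i$. This piece of $S(G)$ is $F(\Delta_i,z_i)$. Replace it by the flat disk with the same boundary that contains $\Delta_i$ cut along $T_i$. Lengths, curvatures and angles along the seam are unchanged, so we still have a flat disk.

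After all these replacements, the disk contains $H$ cut along the whole tree, and it has the same boundary as $S(G)$. Now apply Lemma~\ref{sectors}, noting that $\wh G=\wh H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting a cell}
\label{secSplit}

An arbitrary partition into cells need not give a splitting, because the route of one child may run through another. Dividing the second child creates new routes, which may in turn run through the first. In the two constructions below this process stops after one step.

\subsection{Peeling}

\begin{lm}
\label{peel}
Let $H$ be a cell with exit $q$. Let $\ell_1,\dots,\ell_k$ be shortest paths with ends on $\partial H$, whose relative interiors are pairwise disjoint and lie in the interior of $H$. Suppose they cut $H$ into a piece $\Phi$ containing $q$ and pieces $\Delta_1,\dots,\Delta_k$, where $\Delta_i$ adjoins $\Phi$ along $\ell_i$.

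Then $(H,q)$ has a splitting with at most $k$ trunks, each a shortest path through the interior of $\Phi$ from a different $\ell_i$ to $q$. Its children are those $\Delta_i$, and those parts of $\Phi$ left by the trunks, that have vertices. The exit of $\Delta_i$ lies on $\ell_i$, and the exit of each part of $\Phi$ is $q$.
\end{lm}

\begin{proof}
The $\ell_j$ remain shortest under all the conings made below. We first note that
\begin{quote}
$(*)$ a shortest path from an apex to $q$ meets each $\ell_j$ at most once.
\end{quote}
Otherwise, replace the portion between its first and last common points by part of $\ell_j$. This gives a shortest path with a bend at the first common point, an interior point of the cell. That is impossible.

For each $\Delta_i$ that has a vertex, choose a shortest path in $H[\Delta_i]$ from the apex to $q$. It meets $\ell_i$ at exactly one point $z_i$. It enters no other $\Delta_j$, for it would have to meet $\ell_j$ a second time to reach $q$. So after $z_i$ it lies in $\Phi$.

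These paths remain shortest when all the $\Delta_i$ with vertices are coned at once, so they meet only at $q$. They divide $\Phi$ into at most $k+1$ parts, each a cell with $q$ on its boundary. Cone the parts that have vertices, and call the result $G$. The paths already chosen are shortest in $G$ by Lemma~\ref{cone}.

Consider a shortest path in $G$ from the apex of a part to $q$. By $(*)$ it crosses no $\ell_j$, and by Lemma~\ref{basic}(i) it meets no trunk before $q$. So it stays in its own cone, and it is the generator to $q$.
\end{proof}

\subsection{Triangle case}

Halving will use paths that are not shortest in the whole cell, so a route might gain by crossing one of them. The next lemma rules this out for triangles at the exit.

\begin{lm}
\label{triangle}
Let $G$ be a cell and $q\in\partial G$. Let $\wh\Delta\subset G$ be the cone of a cell with two or three sides, and with a corner at $q$. Assume that the two sides at $q$ are shortest in $G$, and that the third side, if there is one, is locally shortest in $G$. Then the generator of $\wh\Delta$ to $q$ is shortest in $G$.
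\end{lm}

\begin{proof}
For a digon, a path from the apex to $q$ may be continued along a side from the moment it first meets one. So some shortest path stays in $\wh\Delta$.

For a triangle, let the sides subtend the angles $\theta_1,\theta_2,\theta_3<\pi$ at the apex $v$. Their sum is less than $2\pi$. If $\theta_1>\theta_2+\theta_3$, then the flat triangles over the second and third sides form a convex quadrilateral. One of its diagonals joins the ends of the first side and is shorter than that side, which is impossible in a cell. So the $\theta_i$ satisfy the triangle inequalities, and they are the angles between three rays in $\R^3$.

Hence $\wh\Delta$ is the lateral surface of a tetrahedron with apex $v$, possibly a flat one. Its base is the planar triangle with the side lengths of $\wh\Delta$. Write $|\cdot|$ for distances in $\R^3$. Every $p\in\partial\wh\Delta$ satisfies $d_G(p,q)\ge|p-q|$: there is equality on the two sides at $q$, and Lemma~\ref{basic}(ii) applies on the third.

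A path from $v$ to $q$ that first meets $\partial\wh\Delta$ at $p$ therefore has length at least $|v-p|+|p-q|\ge|v-q|$, which is the length of the generator.
\end{proof}

\subsection{Halving}

\begin{lm}
\label{halve}
Let $H$ be a cell with $s$ sides, $k\ge1$ vertices and exit $q$. Then $(H,q)$ has a splitting in which every child has at most four sides and at most $k/2$ vertices.

It is obtained by drawing $O(s)$ paths in succession, each of them shortest in one of the regions left by its predecessors. The trunks are among these paths, and each child is one of the final regions or a union of two.
\end{lm}

\begin{proof}
Put $\varepsilon=\pi/5$, and give each vertex $v$ the weight $\omega(v)/\varepsilon+2/k$. The total weight is less than $12$. A region whose vertices weigh at most $1$ has curvature at most $\varepsilon$, and at most $k/2$ vertices.

\paragraph{Step 1: radial paths.}
Let $C$ be the tree of Lemma~\ref{basic}(iv). There are at most $12$ points of $C$ whose removal leaves only components of weight at most $1$. To find them, root $C$, and repeatedly select a lowest node whose subtree weighs more than $1$, discarding that subtree.

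Add to these points the far ends of the extreme paths and the corners on $C$. Then add the branch points of the subtree spanned by all the points chosen so far. The resulting set $Y$ has $O(s)$ points, and each component of $C\setminus Y$ is adjacent to at most two of them. Fewer than $|Y|$ components are adjacent to two.

The shortest paths from $q$ to $Y$ divide $H$ into digons, triangles and quadrilaterals, as described after Lemma~\ref{basic}. There may be many digons. As long as some path separates two digons of combined weight at most $1$, discard it and unite them. Draw the paths that remain, and call them \emph{radial}.

A radial path is extreme, or bounds a triangle or quadrilateral, or separates two digons of combined weight greater than $1$. There are at most $24$ of the last kind, and so $O(s)$ in all. A vertex in $Y$ is a tip of some quadrilateral, so it keeps a radial path.

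The digons are cells, because their angles are at most $\varepsilon$. The triangles are cells, because all their corners lie on $\partial H$.

\paragraph{Step 2: quadrilaterals.}
Let $O$ be a quadrilateral, and draw a shortest path $\lambda$ in $O$ between its tips. The two angles of $O$ at $q$ are less than $\pi$, so $\lambda$ meets $\partial O$ only at its ends. It divides $O$ into two triangles, each with a corner at $q$ and with angle sum at most $\pi+\varepsilon$.

Suppose one of them, $L$, has an angle $a>\pi$ at a tip $u$. Then $a<\pi+\varepsilon$, and the other two angles are less than $\varepsilon$. We claim that some shortest path $\mu$ in $L$, from $u$ to an interior point of the opposite side, makes with $\lambda$ an angle in the interval $(\varepsilon,\pi/2)$.

For $p$ on the opposite side, let $\Theta(p)\subset[0,a]$ be the set of angles that shortest paths from $u$ to $p$ make with $\lambda$. Two such paths bound a digon, so $\Theta(p)$ has diameter at most $\varepsilon$. At one end of the side $\Theta(p)$ contains $0$, and at the other it contains $a$. If the claim failed, each $\Theta(p)$ would lie in $[0,\varepsilon]$ or in $[\pi/2,a]$, since $\pi/2-\varepsilon>\varepsilon$. Limits of shortest paths are shortest, so the side would be divided into two disjoint nonempty closed sets. This proves the claim.

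Draw $\mu$. It is shortest in $O$ as well, since any excursion out of $L$ can be replaced by part of $\lambda$. It divides $L$ into a triangle at $q$, all of whose angles are less than $\pi$, and a \emph{sliver} between $\lambda$ and $\mu$. Both angles of the sliver at the tips are less than $\pi/2$.

Do this for each triangle of $O$ that needs it. If slivers arise, call their union the \emph{island} $M$ of $O$. It is a cell with three or four sides. The rest of $O$ consists of two triangular cells at $q$. Each has two radial sides, and its third side is a side of $M$.

\paragraph{Step 3: islands.}
If $M$ has a vertex, take as its route a shortest path in $H[M]$ from the apex to $q$. The radial paths are still shortest there. If the route met a side of $O$ before $q$, then by Lemma~\ref{basic}(i) it would pass through a tip. But a tip is a vertex, or a point of $\partial H$, or has two different shortest paths to $q$, and in each case this is impossible.

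So the route stays in $O$. It leaves $\wh M$ at an interior point $z$ of the third side of one of the two triangles. It cannot meet that side again, since following the side instead would give a shortest path with a bend at $z$. Its trunk is thus a shortest path from $z$ to $q$ within the triangle. Draw it; it divides the triangle into two triangular cells at $q$.

\paragraph{Step 4: routes.}
The children are the digons, triangles and islands that have vertices. Each has weight at most $1$. Let $G$ be obtained by coning all of them. By Lemma~\ref{cone}, the radial paths and the routes of the islands are shortest in $G$.

A vertex of $H$ interior to no child belongs to $Y$, and we give it a radial path as its route. Every child other than an island satisfies the hypotheses of Lemma~\ref{triangle}, and we give it the generator to $q$. This is a splitting. Beyond the radial paths, we have drawn at most four paths per quadrilateral.
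\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A net with few cuts}
\label{secNet}

\subsection{From digons to a net}

\begin{lm}
\label{digons}
There are points $x,y\in P$ and at most eight shortest paths between them that divide $P$ into digons with both angles less than $\pi$.
\end{lm}

\begin{proof}
Let $x,y$ realize the intrinsic diameter of $P$. Only finitely many shortest paths join them, since consecutive ones enclose a vertex.

Suppose two consecutive paths leave an angular gap of at least $\pi$ at $y$. (If there is only one path, its gap is the total angle at $y$.) Let $y_t$ be at distance $t$ from $y$ on the bisector of the gap. Along a sequence $t\to0$, shortest paths from $x$ to $y_t$ converge to a shortest path $\sigma$ from $x$ to $y$. For small $t$, such a path forms with $\sigma$ and $yy_t$ a flat triangle, possibly degenerate. Its angle at $y$ is at least $\pi/2$. So $y_t$ is farther from $x$ than $y$ is, a contradiction.

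Thus all gaps at $y$ are less than $\pi$. A minimal nonempty subfamily with this property has at most four members, because in it any two consecutive gaps sum to at least $\pi$. Choose such a subfamily at $y$ and another at $x$, and take their union.
\end{proof}

Each of these digons is a cell with at least one vertex.

\begin{lm}
\label{net}
For each digon $D$ of Lemma~\ref{digons}, take a padded cut tree of $(D,x)$. If $y$ is a vertex of $P$, add one of the paths of that lemma. The union is a cut tree of $P$ that produces a net.
\end{lm}

\begin{proof}
The trees and the added path meet only at $x$, so their union is a tree. It contains all the vertices of $P$.

Let $D$ have the angles $\alpha$ at $x$ and $\beta$ at $y$. The cone $\wh D$ consists of two congruent flat triangles, so its generator to $x$ bisects $\alpha$. Hence $F(D,x)$ is bounded by two segments that meet at $y$ in the angle $\beta<\pi$, and by a convex arc that meets each of them in the angle $\alpha/2+\pi/2<\pi$.

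In any flat disk with this boundary, all shortest paths are straight. So its development preserves distances, and maps it onto a convex region. That region lies in a wedge of angle $\beta$ at $y$, and meets the boundary of the wedge only in the two segments.

In this way each cut-open digon embeds in its own wedge. Place the wedges side by side around $y$, in their order on $P$. Neighboring digons meet exactly along their common side. If $y$ is not a vertex, the wedges close up. If it is a vertex, start and end at the added path; its two copies then meet only at $y$. In both cases the development is one-to-one.
\end{proof}

\subsection{The construction}

For a region $H$ of $P$ and an edge $e$, call each component of $e\cap\operatorname{int}H$ a \emph{piece} of $e$. A piece is \emph{anchored} if it contains an endpoint of $e$. Otherwise both its ends lie on $\partial H$, and its closure is a \emph{chord}. Since edges are straight segments in space, we have:
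\begin{quote}
$(**)$ the closure of a piece contains the only shortest path between any two of its points. In particular, a shortest path in $H$ meets a piece in a connected set.
\end{quote}

We construct generations of cells with exits. The cells of one generation have disjoint interiors, and each has at most four sides and at least one vertex. Generation $0$ consists of the digons of Lemma~\ref{digons}, with exit $x$.

Let $H$ be a cell of some generation. Its chords are shortest paths with disjoint relative interiors. They cut $H$ into cells that we call \emph{rooms}, adjacent to one another in the pattern of a tree. By $(**)$, the two ends of a chord do not lie on a common side of $H$. So each chord bounding a room cuts off from it an open arc of $\partial H$ containing a corner. Hence a room is bounded by at most four chords, and has at most eight sides.

Choose a room containing the exit, and apply Lemma~\ref{peel} with that room as $\Phi$. Each child beyond a chord receives an exit on that chord, and so on the boundary of the next room. Apply Lemma~\ref{peel} to this child and that room, and continue outward. At the end, every room with a vertex has been divided by at most four trunks into at most five parts. Each part has a bounded number of sides and an exit.

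Now apply Lemma~\ref{halve} to every part that has a vertex. The resulting children, over all cells $H$ of the present generation, form the next generation.

A cell of generation $g$ has at most $n/2^g$ vertices, so there are at most $1+\log_2n$ generations. Applying Lemma~\ref{assemble} to all these splittings, from the last to the first, gives a padded cut tree of every digon. Let $T$ be the cut tree of Lemma~\ref{net}. It consists of all the trunks, and possibly one shortest path from $x$ to $y$.

\subsection{Counting the cuts}

\begin{proof}[Proof of Theorem~\ref{main}]
The tree $T$ produces a net by Lemma~\ref{net}. Fix an edge $e$.

The at most eight initial paths divide $e$ into at most nine pieces. In any generation, $e$ has at most two anchored pieces. Each lies in a single room, and no other piece of $e$ meets the interior of a room.

In one room, Lemmas~\ref{peel} and~\ref{halve} together draw at most an absolute constant number of paths. Each is shortest in a region left by its predecessors. By $(**)$ it meets every piece of $e$ in that region in a connected set, so it at most doubles the number of pieces. Therefore the paths drawn in one generation meet the anchored pieces of $e$ in $O(1)$ connected sets, and they leave $O(1)$ pieces of $e$ to the next generation. In particular, $e$ has $O(1)$ chords in each generation.

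The last point of a trunk is an exit, which is either $x$ or the first point of an earlier trunk. So we may omit it from the trunk. Each trunk then lies in the interior of its room, except that a trunk from Lemma~\ref{peel} starts in the relative interior of a chord. At most one trunk starts on each chord.

Thus the trunks of one generation meet $e$ in $O(1)$ connected sets in total: a bounded number on its anchored pieces, and at most one point on each of its chords. The point $x$ and the path from $x$ to $y$ add at most one more. Summing over the generations proves (a).

For (b), we count the trunks. Those from Lemma~\ref{peel} are no more numerous than the chords, of which there are $O(n)$ per generation, since $P$ has fewer than $3n$ edges. Those from Lemma~\ref{halve} belong to distinct vertices or to disjoint islands containing vertices, so there are at most $n$ per generation.

Subdivide every trunk, and the path from $x$ to $y$, at the ends of its intersections with the edges. By the count for (a), this adds $O(n\log n)$ points. Each resulting arc is a geodesic within one face, that is, a line segment.
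\end{proof}

\begin{co}
\label{refine}
The faces of a convex polyhedron with $n$ vertices can be subdivided into $O(n\log n)$ triangles so that the subdivided surface has a net cut along its edges.
\end{co}

\begin{proof}
The union of $T$ and the edges of $P$ is a plane graph with $O(n\log n)$ nodes and straight arcs. Complete it to a triangulation within each face, without adding nodes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{No choice of source suffices}

One might hope to obtain a small net simply by choosing the source of a classical unfolding well. The next result excludes this.

\begin{thm}
\label{quadratic}
For every $m\ge3$ there is a convex polyhedron with $O(m)$ vertices on which, for every source $x$, both the star unfolding and the source unfolding make at least $m^2/4$ cuts.
\end{thm}

\begin{proof}
Start from a regular tetrahedron $Q$. On each face we define a concave piecewise linear function $f$ that vanishes on the boundary of the face.

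Begin with a pyramid over the centroid, which is linear on three triangles. On two of these triangles add a small concave bump, built as follows. Stack $m$ triangular frustums with decreasing slopes. Over the flat top, take the convex hull with a slightly raised convex $m$-gon. Each bump has $m$ disjoint nested triangular \emph{rings} of edges, which surround $m$ vertices in convex position. If the bumps are small enough, $f$ is concave.

Let $P_h$ be obtained by erecting the graph of $hf$ over every face. For small $h>0$ it is convex and has $O(m)$ vertices. Identify $P_h$ with $Q$ by projection; the metrics converge as $h\to0$.

Suppose the theorem fails for every small $h$. Take a sequence $h\to0$ with offending sources $x_h\to x$. On a face containing $x$, one of the two outermost rings bounds a closed triangle $\Gamma$ that does not contain $x$. The $m$ central vertices of $\Gamma$ lie on at least $m/2$ different rays from $x$. Select one vertex on each ray.

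Between each two consecutive rays, draw a segment from $x$ across $\Gamma$ to a point $p_j$ of the face just beyond $\Gamma$. Segments in a face are unique shortest paths on $Q$. So the shortest paths on $P_h$ from $x_h$ to the $p_j$ and to the selected vertices converge to the corresponding segments. For small $h$, the paths to the $p_j$ separate the selected vertices from one another within $\Gamma$. Inside $\Gamma$ they meet neither the cut locus of $x_h$ nor any shortest path from $x_h$ to a selected vertex.

Each of the two cut trees joins every selected vertex to $\partial\Gamma$ by an arc in $\Gamma$. These arcs are pairwise disjoint, and each crosses all $m$ rings. No segment on $P_h$ passes from the inside of a ring to the outside, so each passage requires an endpoint of a cut. This gives at least $m^2/2$ endpoints, and hence at least $m^2/4$ cuts, a contradiction.
\end{proof}

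%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and Open Problems}

\noindent{\bf 1.}
A cut tree needs $\Omega(n)$ segments simply to reach the vertices. We have no better lower bound, so a logarithmic gap remains. Our constants are also large, and we have not tried to reduce them.

{\it Does every convex polyhedron have a net with $O(n)$ cuts? Can each edge be met only a bounded number of times?}

\medskip
\noindent{\bf 2.}
The proof of Theorem~\ref{main}(a) uses only two facts about edges: each is the unique shortest path between its endpoints, and two of them meet only at common endpoints. So for any finite family of paths on $P$ with these properties, some net has a cut tree that meets each of them $O(\log n)$ times. The size of the family plays no role.

\medskip
\noindent{\bf 3.}
The construction calls for one diameter pair, and for $O(n\log n)$ shortest-path computations on polyhedral surfaces of size $O(n)$. Both tasks have polynomial-time algorithms in the real-RAM model~\cite{AAOS,MMP}. Shortest paths on $P$ itself can be represented implicitly in $O(n\log n)$ time~\cite{SchSh}, but that algorithm uses the embedding in space, which our cones lack.

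{\it Can a net of a convex polyhedron be computed explicitly in near-linear time?}

\medskip
\noindent{\bf 4.}
Our cones serve only to aim the cuts, and the final layout is planar. The argument does not settle the question of~\cite{OVtailor} whether a convex polyhedron $Q\subset P$ has a connected unfolding onto the surface of $P$. It would be interesting to find a version of padding in which the added material may be curved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
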